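\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RE}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\NA}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\ba}{\mathbf a}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}

\title[The Stieltjes transform of Wigner matrices]{A Short Proof of the Optimal Bound for the Stieltjes Transform of Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cacciapuoti, Maltsev and Schlein proved that the Stieltjes transform of an $N\times N$ Wigner matrix with subgaussian entries differs from that of the semicircle law by $O(1/(N\Im z))$, with no logarithmic loss. We give a short proof, in which the resolvent expansion is replaced by the resampling of one row. It bounds the $L^p$ norm of the difference by $Cp/(N\Im z)$ for all $p\geq1$ and all $z$ in the upper half plane. In particular, it removes the restrictions on the energy and on the order of the moments in the original theorem.
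\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a hermitian $N\times N$ matrix $H$ whose entries on and above the diagonal are independent and centered, with variance $1/N$. By a theorem going back to Wigner \cite{W}, its eigenvalue distribution approaches, as $N\to\infty$, the law with density $\rho_{sc}(x)=(2\pi)^{-1}\sqrt{(4-x^2)_+}$. To compare the two on a scale $\eta>0$ around an energy $E$, one evaluates their Stieltjes transforms
\[
m(z)=\frac1N\Tr\frac1{H-z}\,,\qquad m_{sc}(z)=\int\frac{\rho_{sc}(x)}{x-z}\,dx
\]
at $z=E+i\eta$. The second one solves
\begin{equation}\label{eq:fix}
1+zm_{sc}+m_{sc}^2=0\,,
\end{equation}
and so the difference $\La=m-m_{sc}$ can be studied through the error
\[
R=1+zm+m^2\,.
\]

Erd\H os, Schlein and Yau \cite{ESY} showed that, in the bulk, $\La$ is small as soon as $N\eta$ is large. The rate $(N\eta)^{-1}$ was reached, up to slowly growing factors, in \cite{EYY,EKYY}. It reflects cancellations in $R$, which is an average of $N$ weakly dependent terms of size $(N\eta)^{-1/2}$. For subgaussian entries, Cacciapuoti, Maltsev and Schlein removed the extra factors. Their main result \cite[Theorem 1]{CMS} is the estimate
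\begin{equation}\label{eq:CMS}
\P\left(|\La(E+i\eta)|\geq\frac K{N\eta}\right)\leq\frac{(Cq)^{cq^2}}{K^q}
\end{equation}
for bounded $\eta$, $|E|\leq2+\eta$, large $N\eta$ and integers $q\leq c_0(N\eta)^{1/8}$, together with the same estimate for $\Im\La$ when $E$ lies in any bounded interval. Its proof rests on a recursive expansion of the moments of $R$ in resolvent entries of minors of $H$. A further argument \cite[Theorem 2]{CMS} lifts the restriction on $q$ in the bulk.

\medskip

The simplest proof of \eqref{eq:CMS} known to us, and the work closest to ours, is that of G\"otze, Naumov and Tikhomirov \cite{GNT1}, which builds on \cite{GT}. In place of the expansion, these authors use an argument of Stein type, starting from $\E|R|^p=\E R\varphi(R)$ with $\varphi(w)=|w|^{p-2}\bar w$. They obtain $\E|\La|^p\leq(Cp^2/N\eta)^p$ for $|E|\leq2+\eta$ and $p$ up to a small power of $N\eta$. In \cite{GNTT,GNT2}, $p^2$ is improved to $p$ when $p\lesssim\log N$ and $N\eta$ exceeds a power of $\log N$. These proofs use a priori bounds on three quantities, namely the entries of $G=(H-z)^{-1}$, the imaginary parts $\Im G_{jj}$, and $(z+m)^{-1}$, as well as the stability analysis of \eqref{eq:fix} from \cite{CMS}. They also cover entries with few moments, which accounts for part of their length and which we do not attempt.

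Recursive estimates for the moments of $R$ can also be derived from cumulant expansions \cite{LS,HKR}, with a loss of $N^{o(1)}$, and from loop equations \cite{BMP,BH}, which yield optimal bounds for $\beta$-ensembles. A short proof of a local law for Gaussian matrices is given in \cite[Appendix C]{HK}.

\medskip

Our purpose is to prove \eqref{eq:CMS} in a few pages, with the Hanson--Wright inequality as the only non-elementary input. We assume that
\[
h_{jj}=\frac{x_{jj}}{\sqrt N}\,,\qquad h_{\ell j}=\overline{h_{j\ell}}=\frac{x_{\ell j}+iy_{\ell j}}{\sqrt N}\quad(\ell<j)\,,
\]
where the real random variables $x_{jj},x_{\ell j},y_{\ell j}$ are independent and centered, and $\E(x_{\ell j}^2+y_{\ell j}^2)=1$. We also assume that, for some $L>0$, each of these variables $\xi$ satisfies
\begin{equation}\label{eq:sg}
\E\,e^{\xi^2/L^2}\leq2\,.
\end{equation}
This class contains the ensembles of \cite{CMS}, since $\E e^{\delta_0\xi^2}<\infty$ for some $\delta_0>0$ implies \eqref{eq:sg} for large $L$. It also contains real symmetric matrices. We write $\|X\|_p=(\E|X|^p)^{1/p}$. The letters $C,c$ denote positive constants which depend only on $L$ and may change from line to line.

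\begin{theorem}\label{t:main}
Under the assumptions above,
\begin{equation}\label{eq:main}
\|m(E+i\eta)-m_{sc}(E+i\eta)\|_p\leq\frac{Cp}{N\eta}
\end{equation}
for all $N\geq1$, $E\in\RE$, $\eta>0$ and $p\geq1$. Consequently, for all $K>0$ and $q\geq1$,
\begin{equation}\label{eq:tail}
\P\left(|m(E+i\eta)-m_{sc}(E+i\eta)|\geq\frac K{N\eta}\right)\leq\frac{(Cq)^q}{K^q}\,.
\end{equation}
\end{theorem}

{\it Remark:} We may take $C\geq1$, so that $(Cq)^q\leq(Cq)^{q^2}$. Hence \eqref{eq:tail} contains both parts of Theorem 1 of \cite{CMS}, and Theorem 2 of \cite{CMS} as well. It also controls $\Re\La$ for $|E|>2+\eta$, a case not covered there. The choice $q=K/(eC)$, for $K\geq eC$, shows that the probability in \eqref{eq:tail} is at most $e^{1-cK}$. We do not claim that the growth in $p$ is optimal; for Gaussian ensembles, bounded $\eta$ and $|E|\leq2+\eta$, the factor $p$ can be replaced by $\sqrt p$, see \cite{BMP}.

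\medskip

We keep two ideas from earlier proofs: testing $R$ against $\varphi(R)$, from \cite{GT,GNT1}, and an induction over geometrically decreasing scales, from \cite{CMS}. The simplification comes from three changes.

First, to exhibit the cancellations in $R$, we compare $H$ with a matrix in which one row has been resampled. The changes of $G_{jj}$ and of $m$ are given by exact one-line formulas, and the new matrix has the same law as $H$. Nothing has to be expanded, and $G_{jj}$ is the only quantity for which an a priori bound is needed. Resampling is the standard device of Stein's method of exchangeable pairs; see \cite{Ch} for its use in moment inequalities, and \cite{BKY} for a local resampling in the local law for regular graphs.

Second, we use the quadratic equation only to bound $\Im\La$, for which there is no need to tell its two roots apart. The real part is then recovered from the analyticity of $\La$. This replaces the study of the branches of the square root, and it is the reason why all energies are allowed.

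Third, the resulting bound on $\La$ in terms of $G_{jj}$ has the optimal rate and holds without any smallness assumption. It can be fed directly into the induction, so that no preliminary, non-optimal local law is required.

\medskip

The paper is organized in the following way. Section \ref{sec:pre} contains resolvent identities and a bound for the fluctuations caused by one row. In Section \ref{sec:opt} we deduce Theorem \ref{t:main} from an estimate on $R$, Lemma \ref{l:R}, which is proved in Section \ref{sec:R}. The Hanson--Wright inequality is stated in Appendix \ref{sec:HW}.

\section{Preliminary results}\label{sec:pre}

Throughout, $z=E+i\eta$ with $\eta>0$, and a prime denotes the derivative in $z$.

\subsection{Properties of the quadratic equation}

By \eqref{eq:fix}, $z+m_{sc}=-1/m_{sc}$. Taking imaginary parts gives $\eta+\Im m_{sc}=\Im m_{sc}/|m_{sc}|^2$, and so $|m_{sc}|\leq1$. We complete the square by setting
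\[
u=z+2m\,,\qquad u_{sc}=z+2m_{sc}\,.
\]
Both numbers lie in the upper half plane, and
\begin{equation}\label{eq:u}
u^2-u_{sc}^2=4R\,,\qquad \eta+\Im m\leq|u|\,.
\end{equation}
The next inequality is a version of one of the bounds in \cite[Proposition 2.2]{CMS}.

\begin{proposition}\label{p:im}
We have $|\Im\La|\leq\min\{|R|^{1/2},\,2|R|/|u_{sc}|\}$.
\end{proposition}

\begin{proof}
Write $4|R|=|u-u_{sc}|\,|u+u_{sc}|$. Since $\Im u$ and $\Im u_{sc}$ are positive, each factor is at least $|\Im u-\Im u_{sc}|=2|\Im\La|$. By the triangle inequality, one of them is at least $|u_{sc}|$.
\end{proof}

\subsection{Identities for the diagonal resolvent entries}

Let $H^{(j)}$ be $H$ without its $j$-th row and column, and let $\ba_j$ be the $j$-th column of $H$ without $h_{jj}$. Put $G^{(j)}=(H^{(j)}-z)^{-1}$ and $m^{(j)}=N^{-1}\Tr G^{(j)}$, and let $\E_j$ denote the expectation over $h_{jj}$ and $\ba_j$. The Schur complement formula reads
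\begin{equation}\label{eq:schur}
-\frac1{G_{jj}}=z+m^{(j)}+Z_j\,,\qquad Z_j=-h_{jj}+\ba_j^*G^{(j)}\ba_j-m^{(j)}\,,
\end{equation}
and $\E_jZ_j=0$. Taking the logarithmic derivative in Cramer's rule $G_{jj}=\det(H^{(j)}-z)/\det(H-z)$, we get
\begin{equation}\label{eq:log}
N(m-m^{(j)})=\frac{G_{jj}'}{G_{jj}}\,.
\end{equation}
By the spectral theorem, $|G_{jj}'|=|(G^2)_{jj}|\leq\Im G_{jj}/\eta$. Therefore
\begin{equation}\label{eq:der}
\left|\frac{G_{jj}'}{G_{jj}}\right|\leq\frac1\eta\,,\qquad|m-m^{(j)}|\leq\frac1{N\eta}\,,\qquad|m'|\leq\frac{\Im m}\eta\,.
\end{equation}
From \eqref{eq:schur} and \eqref{eq:log} we have $1+(z+m)G_{jj}=G_{jj}'/N-Z_jG_{jj}$. The average over $j$ is
\begin{equation}\label{eq:R}
R=\frac{m'}N-\frac1N\sum_{j=1}^NZ_jG_{jj}\,.
\end{equation}

We measure the size of the diagonal entries by
\[
\Gamma_p(\eta)=\max\Big\{1,\ \sup_{\Im\zeta\geq\eta}\,\max_j\|G_{jj}(\zeta)\|_p\Big\}\,.
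\]
Since $|G_{jj}|\leq1/\eta$, this quantity is finite, and it equals $1$ for $\eta\geq1$. Integrating the first bound in \eqref{eq:der} along a vertical segment, we find $|G_{jj}(E+i\eta)|\leq s|G_{jj}(E+is\eta)|$ for $s\geq1$. Hence
\begin{equation}\label{eq:scale}
\Gamma_p(\eta)\leq s\,\Gamma_p(s\eta)\qquad\text{for all }s\geq1\,.
\end{equation}

\subsection{Bound on moments of $Z_j$}

\begin{lemma}\label{l:Z}
Let $p\geq1$ and $\ve=p/(N\eta)$. Then, for every $j$,
\[
\big\||Z_j|+\eta|Z_j'|\big\|_{4p}^2\leq C\ve\big(\|\eta+\Im m\|_{2p}+\ve\big)\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:sg}, $\|h_{jj}\|_{4p}^2\leq Cp/N=C\ve\eta$. The variables $Z_j+h_{jj}$ and $\eta Z_j'$ have the form $Q=\ba_j^*A\ba_j-N^{-1}\Tr A$, with $A=G^{(j)}$ and $A=\eta(G^{(j)})^2$ respectively. In both cases $A$ is independent of $\ba_j$, and
\[
\|A\|_{\op}\leq\frac1\eta\,,\qquad\|A\|_{\HS}^2\leq\|G^{(j)}\|_{\HS}^2=\frac{N\Im m^{(j)}}\eta\,.
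\]
The Hanson--Wright inequality \eqref{eq:HW} gives
\[
(\E_j|Q|^{4p})^{1/(2p)}\leq C\ve\,(\Im m^{(j)}+\ve)\,.
\]
We take the $L^{2p}$ norm of both sides and use $\Im m^{(j)}\leq\Im m+\ve$, which follows from \eqref{eq:der}.
\end{proof}

\section{Optimal bound on $\La$; proof of Theorem \ref{t:main}}\label{sec:opt}

For $p\geq2$ and $\eta>0$, we introduce the control parameter
\begin{equation}\label{eq:theta}
\theta=\frac p{N\eta}\,\Gamma_{4p}(\eta)^2\,.
\end{equation}
The cancellations in the sum \eqref{eq:R} enter through the following lemma, which is proved in Section \ref{sec:R} using only the results of Section \ref{sec:pre}.

\begin{lemma}\label{l:R}
For all $E\in\RE$, $\eta>0$ and $p\geq2$, we have $\|R\|_p\leq C\theta(\|u\|_{2p}+\theta)$.
\end{lemma}

\subsection{Bound on moments of $\La$ in terms of moments of $G_{jj}$}

\begin{lemma}\label{l:La}
For all $E\in\RE$, $\eta>0$ and $p\geq2$, we have $\|\La\|_p\leq C\theta$.
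\end{lemma}

\begin{proof}
We begin with the imaginary part. By \eqref{eq:u}, $\|u\|_{2p}\leq|u_{sc}|+2\|R\|_p^{1/2}$. Inserting this in Lemma \ref{l:R} and using $2C\theta\|R\|_p^{1/2}\leq\frac12\|R\|_p+2C^2\theta^2$, we obtain
\[
\|R\|_p\leq C\theta(|u_{sc}|+\theta)\,.
\]
Now apply Proposition \ref{p:im}, distinguishing two cases as in \cite[Section 2]{GNT2}. If $|u_{sc}|\leq\theta$, we use $\|\Im\La\|_p\leq\|R\|_p^{1/2}$. Otherwise, we use $\|\Im\La\|_p\leq2\|R\|_p/|u_{sc}|$. In either case,
\begin{equation}\label{eq:im}
\|\Im\La\|_p\leq C\theta\,.
\end{equation}

To pass to $\La$ itself, recall that a function $F$ which is analytic near a closed disc with center $w$ and radius $r$ satisfies
\[
F'(w)=\frac i{\pi r}\int_0^{2\pi}\Im F(w+re^{it})\,e^{-it}\,dt\,,
\]
as one checks on its power series. We apply this to $F=\La$, $w=E+iy$ and $r=y/2$, where $y\geq\eta$. A point $\zeta$ on the circle has $\Im\zeta\geq y/2\geq\eta/2$, and $\Gamma_{4p}(\eta/2)\leq2\Gamma_{4p}(\eta)$ by \eqref{eq:scale}. Hence \eqref{eq:im}, applied at $\zeta$, gives
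\[
\|\Im\La(\zeta)\|_p\leq\frac{Cp}{Ny}\,\Gamma_{4p}(\eta)^2=\frac{C\theta\eta}y\,.
\]
By Minkowski's inequality, $\|\La'(E+iy)\|_p\leq C\theta\eta/y^2$. Since $|\La(E+iy)|\leq2/y\to0$ as $y\to\infty$, we conclude that
\[
\|\La(E+i\eta)\|_p\leq\int_\eta^\infty\|\La'(E+iy)\|_p\,dy\leq C\theta\,.\qedhere
\]
\end{proof}

\subsection{Bound on moments of $G_{jj}$}

The following induction is adapted from \cite[Lemma 3.4]{CMS}. Each step divides both $p$ and $\eta$ by $8$, which leaves $p/(N\eta)$ unchanged.

\begin{lemma}\label{l:G}
There is $\ve_0\in(0,1]$, depending only on $L$, such that $\Gamma_p(\eta)\leq2$ whenever $2\leq p\leq\ve_0N\eta$.
\end{lemma}

\begin{proof}
We show by induction on $k\geq0$ that the claim holds for $\eta\geq8^{-k}$, for all $p$ at once. For $k=0$ we have $\Gamma_p(\eta)=1$.

Assume the claim for $k$, and let $\eta\geq8^{-k-1}$ and $2\leq p\leq\ve_0N\eta$. These conditions persist when $\eta$ increases, so it suffices to show $\|G_{jj}(E+i\eta)\|_p\leq2$ for all $E$ and $j$. We may assume $\eta\leq1$. The induction hypothesis applies to the pair $(8p,8\eta)$, and \eqref{eq:scale} yields
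\[
\Gamma_{8p}(\eta)\leq8\,\Gamma_{8p}(8\eta)\leq16\,.
\]
In particular, $\|G_{jj}\|_{2p}\leq16$ for all $j$, and $\|\eta+\Im m\|_{2p}\leq17$. Lemma \ref{l:La} (with $2p$ in place of $p$), the bound \eqref{eq:der} and Lemma \ref{l:Z} give
\[
\|\La\|_{2p}\leq C\ve_0\,,\qquad|m^{(j)}-m|\leq\ve_0\,,\qquad\|Z_j\|_{2p}\leq C\sqrt{\ve_0}\,.
\]
Using $z+m_{sc}=-1/m_{sc}$, we rewrite \eqref{eq:schur} as
\[
G_{jj}=m_{sc}+m_{sc}\big(\La+m^{(j)}-m+Z_j\big)G_{jj}\,.
\]
Since $|m_{sc}|\leq1$, the Cauchy--Schwarz inequality implies $\|G_{jj}\|_p\leq1+C\sqrt{\ve_0}$. Here $C$ depends only on $L$, and not on $k$ or $\ve_0$. We fix $\ve_0$ so that $C\sqrt{\ve_0}\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $\|\La\|_p\leq\|\La\|_2$ for $p\leq2$, we may assume $p\geq2$. Set $s=p/(\ve_0N\eta)$. If $s\leq1$, then $\Gamma_{4p}(\eta)\leq4\Gamma_{4p}(4\eta)\leq8$ by \eqref{eq:scale} and Lemma \ref{l:G}, and \eqref{eq:main} follows from Lemma \ref{l:La}. If $s>1$, then \eqref{eq:scale} and Lemma \ref{l:G} give
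\[
\|\La\|_p\leq1+\Gamma_p(\eta)\leq1+s\,\Gamma_p(s\eta)\leq3s\,,
\]
which is again \eqref{eq:main}. Markov's inequality yields \eqref{eq:tail}.
\end{proof}

\section{Proof of Lemma \ref{l:R}}\label{sec:R}

Put $U=\|u\|_{2p}+\theta$ and $\varphi(w)=|w|^{p-2}\bar w$, and note that $p/(N\eta)\leq\theta$. For fixed $z$, the variables $G_{jj}$, $u$ and $R$ are bounded, so all expectations below are finite. By \eqref{eq:der} and \eqref{eq:u}, $|m'|/N\leq\theta|u|$. Multiplying \eqref{eq:R} by $\varphi(R)$ and taking the expectation, we find
\begin{equation}\label{eq:start}
\|R\|_p^p\leq\theta U\|R\|_p^{p-1}+\max_j\big|\E\,Z_jG_{jj}\varphi(R)\big|\,.
\end{equation}
We fix $j$ and abbreviate $g=G_{jj}$ and $Z=Z_j$.

\subsection{Resampling one row}

Let $\wt H$ be the hermitian matrix obtained from $H$ by replacing $(h_{jj},\ba_j)$ with an independent copy. We mark the quantities associated with $\wt H$ by a tilde. The matrices $H$ and $\wt H$ have the same law and the same minor $H^{(j)}$. With $D=Z-\wt Z$, the Schur formula \eqref{eq:schur} therefore gives $1/\wt g-1/g=D$, that is,
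\begin{equation}\label{eq:dg}
g-\wt g=g\,\wt g\,D\,.
\end{equation}
Thus $\wt g/g=1-\wt gD$, and \eqref{eq:log} implies
\[
N(m-\wt m)=\frac{g'}g-\frac{\wt g\,'}{\wt g}=-\frac g{\wt g}\left(\frac{\wt g}g\right)'=g\left(D'+\frac{\wt g\,'}{\wt g}\,D\right).
\]
Since $R-\wt R=(m-\wt m)(u+\wt u)/2$, it follows from \eqref{eq:der} that
\begin{equation}\label{eq:dR}
|R-\wt R|\leq\frac{|g|\,(|D|+\eta|D'|)}{N\eta}\;\frac{|u|+|\wt u|}2\,.
\end{equation}
Both differences will enter only through the variable
\[
W=|Z|\,|g|\,|\wt g|\,(|D|+\eta|D'|)\,.
\]
We apply H\"older's inequality with all four exponents equal to $4p$. Since $\wt H$ has the law of $H$, Lemma \ref{l:Z} and \eqref{eq:u} give
\begin{equation}\label{eq:W}
\|W\|_p\leq2\,\Gamma_{4p}(\eta)^2\,\big\||Z|+\eta|Z'|\big\|_{4p}^2\leq C\theta U\,.
\end{equation}

\subsection{Bound on moments of $R$}

The matrix $\wt H$ is independent of $(h_{jj},\ba_j)$, and $\E_jZ=0$. Hence $\E\,Z\wt g\varphi(\wt R)=0$, and we can write
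\begin{equation}\label{eq:split}
\E\,Zg\varphi(R)=\E\,Z(g-\wt g)\varphi(R)+\E\,Z\wt g\big(\varphi(R)-\varphi(\wt R)\big)\,.
\end{equation}
By \eqref{eq:dg}, the first term on the right has modulus at most $\|W\|_p\|R\|_p^{p-1}$.

For the second term, observe that the differential of $\varphi$, as a map of $\RE^2$, has norm $(p-1)|w|^{p-2}$ at the point $w$. Therefore
\[
|\varphi(R)-\varphi(\wt R)|\leq p\,|R-\wt R|\,\big(|R|^{p-2}+|\wt R|^{p-2}\big)\,.
\]
By \eqref{eq:dR}, the second term in \eqref{eq:split} has modulus at most
\[
\frac p{N\eta}\,\E\left[W\,\frac{|u|+|\wt u|}2\,\big(|R|^{p-2}+|\wt R|^{p-2}\big)\right]\leq2\theta\,\|W\|_p\,\|u\|_p\,\|R\|_p^{p-2}\,.
\]
Here we used H\"older's inequality with exponents $p$, $p$ and $p/(p-2)$, and the fact that $(\wt u,\wt R)$ has the law of $(u,R)$. Inserting these two bounds and \eqref{eq:W} in \eqref{eq:start}, we arrive at
\[
\|R\|_p^p\leq C\theta U\,\|R\|_p^{p-1}+C(\theta U)^2\,\|R\|_p^{p-2}\,.
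\]
Thus $x=\|R\|_p/(\theta U)$ satisfies $x^2\leq Cx+C$, so that $x$ is bounded by a constant. This proves Lemma \ref{l:R}.\qed

\appendix

\section{Moment estimates for quadratic forms}\label{sec:HW}

We use the inequality of Hanson and Wright \cite{HW} in the form proved by Rudelson and Vershynin \cite[Theorem 1.1]{RV}. Here $\|\cdot\|_{\op}$ and $\|\cdot\|_{\HS}$ are the operator norm and the Hilbert--Schmidt norm.

\begin{proposition}
Let $X\in\RE^n$ have independent centered components satisfying \eqref{eq:sg}, and let $B$ be a deterministic real $n\times n$ matrix. Then, for all $t>0$,
\[
\P\big(|X^TBX-\E X^TBX|>t\big)\leq2\exp\left(-c\min\left\{\frac{t^2}{\|B\|_{\HS}^2},\frac t{\|B\|_{\op}}\right\}\right).
\]
\end{proposition}

Integrating the tail gives, for all $r\geq1$,
\[
\|X^TBX-\E X^TBX\|_r\leq C\big(\sqrt r\,\|B\|_{\HS}+r\|B\|_{\op}\big)\,.
\]
This extends to complex $B$, because taking the entrywise real or imaginary part increases neither norm. Now let $X$ list the real parts, and then the imaginary parts, of the components of $\sqrt N\ba_j$. Then $\ba_j=N^{-1/2}TX$ with $T=(I,\,iI)$, and $\|T\|_{\op}=\sqrt2$. For a deterministic complex matrix $A$ we have $\E\,\ba_j^*A\ba_j=N^{-1}\Tr A$, so the choice $B=T^*AT$ yields
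\begin{equation}\label{eq:HW}
\Big\|\ba_j^*A\ba_j-\frac1N\Tr A\Big\|_r\leq\frac CN\big(\sqrt r\,\|A\|_{\HS}+r\|A\|_{\op}\big)\,.
\end{equation}

\end{document}
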